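# A provably predictive effective action for one-hidden-layer Bayesian networks in the proportional limit at fixed input dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study standard-scaled Bayesian networks with one hidden layer when the width $N$ and the number of examples $P$ grow proportionally at fixed data distribution. The effective action commonly used in this limit rescales the infinite-width kernel by a number. We replace that number by a function of the hidden weights, determined by a concave action. For any dataset and bounded activation, we bound the error of this action at finite $N$ and $P$. For smooth sigmoidal activations and a broad class of input distributions, we prove that it predicts the network on test data. For erf networks and linearly separable binary labels, we obtain the exact leading term of the generalization loss, which is of order $P^{-1/4}$ in every dimension. The scalar action predicts a loss of at least $c/\log P$, so it is asymptotically incorrect at every load and temperature.

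*Introduction—* Predicting how a trained network generalizes is a central task for the statistical physics of learning. For wide Bayesian networks, the available approaches include:

- (i) the infinite-width Gaussian process, or NNGP [2];
- (ii) scalar kernel renormalization at fixed load $\alpha=P/N$, derived for linear networks [3] and extended to nonlinear ones through Gaussian approximations [4,5];
- (iii) Bayes-optimal theories for high-dimensional random teachers [6];
- (iv) adaptive-kernel theories, based on saddle-point or scaling arguments [7,8];
- (v) rigorous large deviations at fixed $P$ [9], and mean-field approximations [10].

Baglioni et al. [1] tested approach (ii) on MNIST and CIFAR10 with one-hidden-layer (1HL) erf networks. From the close agreement they inferred that a global rescaling of the kernel is a main mechanism of renormalization. The closest later work is the two-fluid theory [11], in which finitely many units leave the renormalized bulk above a data-dependent load. It is evaluated by an approximate closure on real data, and by replicas for Gaussian inputs of dimension proportional to $P$. Neither work controls the error of its prediction.

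Here we solve the limit along which Fig. 1 of Ref. [1] is drawn: $P,N\to\infty$ with the load and the data distribution fixed. Our action is the tilted single-unit, or Chernoff, functional that underlies approaches (iv) and (v), and we do not claim the functional as new. The new results are the proof that it is accurate at standard scaling with $P\propto N$, and the learning curve that follows. The mean-field bound of Ref. [10] allows a free-energy error of order $P$ in this regime, which is too large to determine any learning curve. All proofs are in the Supplemental material.

*Predicted performance of a 1HL network at fixed data distribution—* The network is

$$f(x)=\frac1{\sqrt N}\sum_{i=1}^N v_i\,\phi_{w_i}(x),\qquad \phi_w(x)=\frac{\sigma(w\cdot x)}{\sqrt{\lambda_1}},\qquad x\in\mathbb R^d .$$

The units $(v_i,w_i)$ are independent with prior $\pi=\mathcal N(0,1)\otimes\mathcal N(0,\mathbb 1/\lambda_0)$. The likelihood is $\exp[-\frac\beta2\sum_\mu(y^\mu-f(x^\mu))^2]$, with $\beta=1/T$. This is the model of Ref. [1], with the factor $d^{-1/2}$ absorbed in $x$. The NNGP kernel is $K(x,x')=\mathbb E_\pi\phi_w(x)\phi_w(x')$, and $\mathsf K$ is its matrix on the training set.

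After one variable is eliminated, the action of Ref. [1] is

$$S_{\rm KR}(\bar Q)=\bar Q-1-\log\bar Q+\tfrac1N{\rm Tr}\log(1+\beta\bar Q\mathsf K)+\tfrac1N\,y^\top(T+\bar Q\mathsf K)^{-1}y. \tag{1}$$

Its predictor $\Gamma_{\rm KR}$ is kernel regression with kernel $\bar QK$ and ridge $T$.

To define its replacement, let $m$ be a probability measure, either uniform on the training examples or equal to the input law. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$. For a target $y\in L^2(m)$, set

$$Z=\mathbb E_{\pi^{\otimes N}}e^{-\beta P\|y-f\|^2/2},$$

and let $\langle\cdot\rangle$ be the corresponding Gibbs average. The action is a functional of a residual $r\in L^2(m)$:

$$S(r)=\beta P\Big[(r,y)-\tfrac12\|r\|^2\Big]-N\log\mathbb E_\pi\,e^{g(w)^2/2},\qquad g(w)=\frac{\beta P}{\sqrt N}(r,\phi_w). \tag{2}$$

It is strictly concave. From now on $r$ is its unique maximizer and $F=S(r)$. The saddle-point equation is $r=y-\Gamma$, where

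$$\Gamma=\beta PK^{\rm R}r,\qquad K^{\rm R}(x,x')=\mathbb E_\pi\big[\bar Q(w)\phi_w(x)\phi_w(x')\big],\qquad \bar Q(w)=\frac{e^{g(w)^2/2}}{\mathbb E_\pi e^{g^2/2}}. \tag{3}$$

Kernels act as integral operators on $L^2(m)$, and Eq. (3) defines $\Gamma$ at every input. Thus $\Gamma$ is again a kernel regression, with a renormalization that depends on $w$. If $g(w)$ is replaced by a Gaussian variable of the same variance, Eq. (2) reduces to $NS_{\rm KR}/2$ without its trace term.

Let $\rho$ be the single-unit law in which $w$ has density $\bar Q(w)$ relative to the prior and $v\,|\,w\sim\mathcal N(g(w),1)$.

**Theorem 1 (any dataset, any size).** Let $|\sigma|\le1$, $\alpha=P/N$ and $\gamma=\beta\alpha/\lambda_1$. Then

$$\frac{\beta P}2\big\langle\|f-\Gamma\|^2\big\rangle+{\rm KL}\big(\text{Gibbs}\,\big\|\,\rho^{\otimes N}\big)=-\log Z-F\le\Delta,$$

where

$$\Delta=\tfrac12{\rm Tr}\log(1+\beta PK^{\rm R})+\ell F,\qquad \ell=\sup_w\frac{\beta\alpha}N\sum_{n=0}^{N-1}\Big(\phi_w,\Big[1+\frac{n\beta\alpha}{1+\gamma}K^{\rm R}\Big]^{-1}\phi_w\Big).$$

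The bound has no explicit dependence on $d$. Its first term is an effective dimension, and $\ell\le\gamma$ measures the largest leverage of one unit.

For test data we make two assumptions.

- **(A1)** $\sigma$ is monotone, $|\sigma|\le1$, and $\sigma$ extends to a bounded analytic function on a strip around the real axis. Both erf and tanh qualify.
- **(A2)** The examples are i.i.d. from a fixed law with bounded $x$ and $y$. The input law $\nu$ satisfies $\sup_{{\rm supp}\,\nu}|q|\le Ck^C\|q\|_{L^2(\nu)}$ for all polynomials $q$ of degree at most $k$, for every $k\geq1$.

The inequality in (A2) holds when $\nu$ has a density bounded below on a sphere or on a convex body of any dimension. For convex bodies this follows from Markov's inequality [12]. It is preserved by finite mixtures.

Let $f^*=\mathbb E[y|x]$, and let $F,r,\Gamma$ refer to $m=\nu$ with target $f^*$. Let $\hat\Gamma$ be the predictor (3) computed from the training set. Below, $\langle\cdot\rangle$ is the actual posterior, $\mathbb E$ averages over training sets, and norms are in $L^2(\nu)$.

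**Theorem 2 (test data).** Assume (A1) and (A2), fix $T,\lambda_0,\lambda_1>0$, and let $P/N\to\alpha\in(0,\infty)$. Then

$$\mathbb E\big\langle\|f-\Gamma\|^2\big\rangle+\mathbb E\|\hat\Gamma-\Gamma\|^2\le\frac1P\Big[o(F)+(\log P)^C\Big(1+\frac{F^2}P\Big)\Big]. \tag{4}$$

The generalization loss is $\epsilon_g=\epsilon_{\rm Bayes}+\mathbb E\langle\|f-f^*\|^2\rangle$. Hence

$$\epsilon_g-\epsilon_{\rm Bayes}=(1+o(1))\,\|r\|^2$$

whenever $(\log P)^C\ll F\ll P/(\log P)^C$ and $\|r\|^2\asymp F/P$. In that case the training-set predictor $\hat\Gamma$ has the same leading excess loss.

There is also a general rate. If $f^*=\int\sigma(w\cdot x)\,a(dw)$ with $\int(1+|w|)\,d|a|<\infty$, a condition of Barron type [13], then $\epsilon_g-\epsilon_{\rm Bayes}=O(\sqrt{\log P/P})$ in every dimension.

*Solution of the saddle-point equation for binary labels—* Binary labels are discontinuous, and the loss is then concentrated in a thin layer around the decision boundary. The profile of that layer is governed by the number

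$$\kappa=\inf\Big\{\frac12\int_{\mathbb R}\Big({\rm sign}\,u-\sum_ja_j\,{\rm erf}(s_ju+b_j)\Big)^2du+\sum_j|a_j|s_j\Big\}, \tag{5}$$

where the infimum runs over finite sums with $s_j>0$. We show that $1.08<\kappa<1.15$.

**Theorem 3 (exact learning curve).** Let $\sigma={\rm erf}$, $x=(z,x',1)$ and $y={\rm sign}\,z$. Suppose $(z,x')$ has a continuous positive density on a compact convex body whose interior meets $\{z=0\}$. Let $p_0$ be the density of $z$ at zero. Fix $T,\lambda_0,\lambda_1>0$ and let $P/N\to\alpha\in(0,\infty)$.

(a) The generalization loss of the network is

$$\epsilon_g=(\kappa+o(1))\,\sqrt{p_0T}\,\Big(\frac{\lambda_0\lambda_1}{\alpha P}\Big)^{1/4}. \tag{6}$$

(b) If the constant input coordinate is removed, Eq. (6) holds for large $P$ with a prefactor between $0.77$ and $1.53$.

(c) In both cases, for every training set, the loss predicted by Eq. (1) is at least $c/\log P$. The same bound holds for the NNGP, and for any choice of $\bar Q$ and ridge whose ratio is at most a fixed power of $P$.

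The prior is rotation invariant, so the direction of the boundary is arbitrary and is not known to the network. Part (c) is an instance of the known logarithmic rates of very smooth kernels on rough targets [14].

*Effect of temperature on generalization—* For this task the asymptotic loss is proportional to $\sqrt T$, so lowering the temperature helps at every fixed $T>0$. The posterior variance is negligible by Eq. (4). The temperature acts through the width of the boundary layer, which is of order $\sqrt T\,P^{-1/4}$.

*Effect of Gaussian priors on generalization—* The priors and the width enter Eq. (6) only through the product $N\lambda_0\lambda_1$. The two layers therefore play symmetric roles, and increasing $\lambda_1$ increases the loss. The opposite trend in $\lambda_1$, reported at $P\sim10^3$ in Ref. [1], cannot hold as a general rule. Among networks of proportional width, narrower ones are asymptotically better.

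*Discussion: physical implications for feature learning—* Ref. [1] argued that global renormalization limits what a finite-width 1HL network can gain over its kernel. In Theorem 3 the ratio of the kernel's loss to the network's loss diverges, however small the load.

The trial laws that attain the free energy show the mechanism. They give about $P^{1/4}$ units weights and readouts of order $P^{1/4}$, and leave the others at the prior. This differs from the finite condensate with readouts of order $\sqrt N$, appearing above a threshold load, described in Ref. [11].

The constants in Theorems 2 and 3 depend on the input law and its dimension. These theorems therefore make no quantitative claim at $P\sim d\sim10^3$, and they do not conflict with the measurements of Ref. [1]. Theorem 1 applies there, but its error term need not be small. Unbounded activations, deeper networks and equilibration times are not treated.

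# Supplemental material

## I. Setting and variational identities

For a law $\Pi$ of all the weights, write $H(\Pi)={\rm KL}(\Pi\|\pi^{\otimes N})$. We use the entropy inequality $\langle X\rangle_\Pi\le H(\Pi)+\log\mathbb E_{\pi^{\otimes N}}e^X$.

The functional $S$ is smooth and strictly concave, and it tends to $-\infty$ at infinity. Its stationarity condition is

$$y-r=\sqrt N\,\mathbb E_\rho[v\phi_w]=\Gamma.$$

Also $d\rho/d\pi=e^{vg(w)}/\mathbb E_\pi e^{g^2/2}$ and $\sum_iv_ig(w_i)=\beta P(r,f)$. Expanding the square in $y-f=r+(\Gamma-f)$ gives

$$\frac{\beta P}2\|y-f\|^2=F+\frac{\beta P}2\|f-\Gamma\|^2-\log\frac{d\rho^{\otimes N}}{d\pi^{\otimes N}}. \tag{S1}$$

Averaging over any $\Pi$ gives the Bregman decomposition used in Ref. [10]:

$$\frac{\beta P}2\langle\|y-f\|^2\rangle_\Pi+H(\Pi)=F+\frac{\beta P}2\langle\|f-\Gamma\|^2\rangle_\Pi+{\rm KL}(\Pi\|\rho^{\otimes N}). \tag{S2}$$

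Take $\Pi=\rho'^{\otimes N}$, with mean output $f'=\sqrt N\,\mathbb E_{\rho'}[v\phi_w]$, and subtract the variance of $f$ from both sides:

$$\frac{\beta P}2\|y-f'\|^2+N{\rm KL}(\rho'\|\pi)=F+\frac{\beta P}2\|f'-\Gamma\|^2+N{\rm KL}(\rho'\|\rho). \tag{S3}$$

So $F$ is the minimum of the left side, attained at $\rho'=\rho$.

Since ${\rm KL}(\rho\|\pi)={\rm KL}(\rho_w\|\pi_w)+\frac12\mathbb E_\rho g^2$ and $\log\mathbb E_\pi e^{g^2/2}=\frac12\mathbb E_\rho g^2-{\rm KL}(\rho_w\|\pi_w)$, we obtain

$$\frac{\beta P}2\|r\|^2+N{\rm KL}(\rho\|\pi)=F\le\frac{\beta P}2\|y\|^2,\qquad N\mathbb E_\rho g^2\le2F,\qquad \bar Q(w)\ge e^{-F/N}. \tag{S4}$$

## II. Error of the renormalized kernel: proof of Theorem 1

The equality in the theorem is Eq. (S2) evaluated at the Gibbs measure. For the inequality, Eq. (S1) gives

$$Ze^F=\mathbb E_{\rho^{\otimes N}}e^{-\beta P\|f-\Gamma\|^2/2}.$$

Put $\psi_i=\sqrt{\beta\alpha}\,\phi_{w_i}$, so that $\|\psi_i\|^2\le\gamma$, and define

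$$A_n=\Big(1+\sum_{i\le n}\psi_i\otimes\psi_i\Big)^{-1},\qquad\delta_n=\sum_{i\le n}\big(g(w_i)\psi_i-\mathbb E_\rho[g\psi]\big).$$

Then $\sqrt{\beta P}(f-\Gamma)=\delta_N+\sum_i(v_i-g(w_i))\psi_i$. Integrating over the Gaussian readouts and applying Jensen's inequality gives

$$-\log Z-F\le\tfrac12\mathbb E\log\det A_N^{-1}+\tfrac12\mathbb E(\delta_N,A_N\delta_N).$$

By concavity of $\log\det$, the first term is at most $\frac12{\rm Tr}\log(1+\beta PK^{\rm R})$.

For the second term we use a self-normalization argument and a resolvent bound, in the spirit of Ref. [15]. We have $A_{n+1}\preceq A_n$, and $\delta_{n+1}-\delta_n$ is centered and independent of $(A_n,\delta_n)$. Therefore

$$\mathbb E(\delta_{n+1},A_{n+1}\delta_{n+1})\le\mathbb E(\delta_n,A_n\delta_n)+\mathbb E_\rho\big[g^2\,(\psi,(\mathbb EA_n)\psi)\big]. \tag{S5}$$

Let $W=\beta\alpha K^{\rm R}/(1+\gamma)$. The Sherman–Morrison formula and $(\psi,A_n\psi)\le\gamma$ imply

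$$\mathbb E[A_{n+1}\,|\,A_n]\preceq A_n-A_nWA_n\preceq(A_n^{-1}+W)^{-1}.$$

The map $A\mapsto(A^{-1}+W)^{-1}$ is monotone and concave, because its quadratic form at $u$ equals

$$\min_z\big\{(u-W^{1/2}z,\,A(u-W^{1/2}z))+\|z\|^2\big\}.$$

By induction, $\mathbb EA_n\preceq(1+nW)^{-1}$. Summing Eq. (S5) and using Eq. (S4) gives $\mathbb E(\delta_N,A_N\delta_N)\le\ell N\mathbb E_\rho g^2\le2\ell F$. ∎

## III. Average generalization error: proof of Theorem 2

Let $L=\log P$, $\eta=1/L$ and $R=L^2$. Constants $C,c$ do not depend on $P$ and may change between lines. Throughout, $P$ is large. The norm $\|\cdot\|$ is that of $L^2(\nu)$, and $\|\cdot\|_P$ is the empirical norm.

### A. Smooth and sharp units

Call a unit sharp if $|w_i|>R$, and set

$$\mathcal E=\sum_{\rm sharp}(v_i^2+\lambda_0|w_i|^2).$$

Under the prior, $\mathbb Ee^{\mathcal E/4}\le(1+Ce^{-\lambda_0R^2/8})^N\le e$. Given the hidden weights, $f(x)$ is Gaussian with variance at most $1/\lambda_1$. The entropy inequality therefore gives, for every $\Pi$ and $x$,

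$$\langle\mathcal E\rangle_\Pi\le4(H+1),\qquad\langle|v|^2\rangle_\Pi\le4(H+N),\qquad\langle f(x)^2\rangle_\Pi\le C(H+1), \tag{S6}$$

where $H=H(\Pi)$.

Let $\mathcal P$ be the space of polynomials of degree at most $k=\lceil CRL\rceil$. Its dimension is $D\le L^C$. By (A1) and Bernstein's approximation theorem for analytic functions, each $\phi_w$ with $|w|\le R$ is uniformly within $CRe^{-ck/R}\le P^{-3}$ of an element of $\mathcal P$.

Every network thus splits on ${\rm supp}\,\nu$ as

$$f=q+s+e,\qquad q\in\mathcal P,\qquad s=\int\sigma(w\cdot x)\,a(dw),\qquad\|e\|_\infty\le P^{-3}|v|, \tag{S7}$$

where $s$ collects the sharp units. Since $v_i^2+\lambda_0|w_i|^2\ge2\sqrt{\lambda_0}R|v_i|$ for such units, the total variation of $a$ satisfies $\|a\|\le C\mathcal E/(R\sqrt P)$.

### B. The error term of Theorem 1

We claim that, for $m=\nu$,

$$\Delta\le o(F)+L^C. \tag{S8}$$

Split the trace along $\mathcal P$ and its orthogonal complement, and use $\log(1+t)\le t$ on the complement:

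$${\rm Tr}\log(1+\beta PK^{\rm R})\le D\log(1+CP)+CP\big[P^{-6}+\rho(|w|>R)\big].$$

Applying Eq. (S6) to $\rho^{\otimes N}$ gives $N\rho(|w|>R)\le C(F+1)/R^2$. So the trace is at most $o(F)+L^C$.

It remains to show that $\ell\to0$. By Eq. (S4), $K^{\rm R}\succeq cK$. If $Ku=0$, then $(u,\phi_w)=0$ for almost every $w$, and by continuity for every $w$. Hence $(1+tK)^{-1}\phi_w\to0$ as $t\to\infty$.

This convergence is uniform in $w$. Indeed, $\{\phi_w\}$ is a bounded VC-subgraph class, so it is totally bounded in $L^2(\nu)$ [16]. The average that defines $\ell$ therefore tends to zero, which proves Eq. (S8).

### C. Uniform control of the training loss

Let $h=f-f^*$ and $\zeta_\mu=y^\mu-f^*(x^\mu)$. Identify functions with their vectors of training values, and let $\mathsf P$ be the orthogonal projection of $\mathbb R^P$ onto the vectors coming from $\mathcal P$. Define

$$\xi=-\zeta\cdot(1-\mathsf P)f^*,\qquad U(f)=\tfrac P2\|h\|_P^2-\zeta\cdot h+\xi.$$

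The variable $\xi$ does not depend on the weights, so the posterior is proportional to $e^{-\beta U}\pi^{\otimes N}$. Moreover $\mathbb E\xi=0$ and $\mathbb E\xi^2\le CP$.

**Lemma.** On an event $\mathcal G$ of probability at least $1-P^{-10}$, all networks satisfy

$$U(f)\ge(1-\eta)\tfrac P2\|h\|_P^2-\eta\mathcal E-L^C-CP^{-4}|v|^2, \tag{S9}$$

$$P\|h\|^2\le(1+\eta)P\|h\|_P^2+L^C(1+\mathcal E^2/P)+P^{-4}|v|^2. \tag{S10}$$

The same inequalities hold for the mean of $f$ under any law, with $\mathcal E$ and $|v|^2$ replaced by their means.

*Proof.* We use only the splitting (S7), which is preserved by averaging. It gives

$$\zeta\cdot h-\xi=(\mathsf P\zeta)\cdot h+\zeta\cdot(1-\mathsf P)(s+e).$$

Condition on the inputs. Hoeffding's inequality gives $|\mathsf P\zeta|^2\le CDL$, except with probability $P^{-20}$.

Since $\sigma$ is monotone, each $\sigma(w\cdot x)$ is a constant plus a mixture of halfspace indicators of bounded total mass. Halfspaces induce at most $P^C$ patterns on the sample. A union bound therefore gives

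$$\sup_w|\zeta\cdot(1-\mathsf P)\sigma(w\cdot x)|\le C\sqrt{PL},$$

again except with probability $P^{-20}$. Thus

$$\zeta\cdot h-\xi\le\tfrac{\eta P}2\|h\|_P^2+CDL/\eta+C\sqrt{PL}\,\|a\|+CP\|e\|_\infty .$$

As $C\sqrt{PL}\,\|a\|\le CL^{-3/2}\mathcal E\le\eta\mathcal E$, this proves Eq. (S9).

For Eq. (S10) we use the square-loss case of Ref. [17]. It states that, for a uniformly bounded class with worst-case Rademacher complexity $\mathcal R$, with probability at least $1-\delta$ every member $u$ satisfies

$$\|u\|^2\le\|u\|_P^2+C(\|u\|_P\,t+t^2),\qquad t^2=\mathcal R^2\log^3P+\log(1/\delta)/P.$$

Apply this with $\delta=P^{-20}$ to the class

$$\{q+s+c'f^*:\ \|q\|_\infty+\|a\|+|c'|\le1\},$$

with suprema taken on ${\rm supp}\,\nu$. The dimension of $\mathcal P$ and the halfspace count give $\mathcal R^2\le C(D+L)/P$. By homogeneity,

$$\|h-e\|^2\le(1+\tfrac\eta8)\|h-e\|_P^2+\frac{L^C}P(\|q\|_\infty+\|a\|+1)^2.$$

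By (A2), $\|q\|_\infty\le L^C(\|h-e\|+\|a\|+1)$. The resulting term $L^CP^{-1}\|h-e\|^2$ can be absorbed on the left. Restoring $e$ costs another factor $1+\eta/8$ on each side and an additive term $CL\|e\|_\infty^2$. This proves Eq. (S10). ∎

### D. Conclusion

Let $\Pi$ be the posterior, and let $\Pi_0$ be the deterministic Gibbs measure for $m=\nu$. The Gibbs variational principle gives

$$\beta\langle U\rangle_\Pi+H(\Pi)=-\log\mathbb E_{\pi^{\otimes N}}e^{-\beta U}\le X:=\beta\langle U\rangle_{\Pi_0}+H(\Pi_0).$$

By Theorem 1,

$$\mathbb EX=\tfrac{\beta P}2\langle\|h\|^2\rangle_{\Pi_0}+H(\Pi_0)\le F+\Delta.$$

Put $F'=F+\Delta+1$. The function $\langle h(x)^2\rangle_{\Pi_0}$ has mean at most $CF'/P$, and by Eq. (S6) its supremum is at most $CF'$. Apart from $\beta\xi$, the variable $X$ is a sum of independent terms. Hence

$$\mathbb EX^2\le C(F'^2+P).$$

On $\mathcal G$, Eq. (S9) and Hölder's inequality give

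$$\langle e^{\mathcal E/8}\rangle_\Pi\le e^{X+L^C}\,\mathbb E_{\pi^{\otimes N}}e^{(1/8+\beta\eta)\mathcal E+CP^{-4}|v|^2}\le e^{X+L^C}.$$

It follows that $\langle\mathcal E^2\rangle_\Pi\le CX^2+L^C$.

Now set $J=\frac{\beta P}2\langle\|h\|^2\rangle_\Pi+H(\Pi)$. Combining Eqs. (S6), (S9) and (S10) gives, on $\mathcal G$,

$$(1-C\eta)J\le X+L^C(1+X^2/P).$$

For every training set, $H(\Pi)\le CP$, by comparison with the prior in the variational principle. Thus $J\le CP^2$ by Eq. (S6). The complement of $\mathcal G$ consequently contributes $o(1)$ to the expectations of both $J$ and $X$. With Eq. (S8) we obtain

$$\mathbb EJ\le F+o(F)+L^C(1+F^2/P).$$

By Eq. (S2), $\frac{\beta P}2\langle\|f-\Gamma\|^2\rangle_\Pi\le J-F$. This bounds the first term of Eq. (4).

For the second term, let $\hat\rho$ be the single-unit law of the training-set action. By Eq. (S3) for the empirical measure,

$$\beta U(\hat\Gamma)+N{\rm KL}(\hat\rho\|\pi)\le X:=\beta U(\Gamma)+N{\rm KL}(\rho\|\pi).$$

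Now $\mathbb EX=F$, and $\mathbb EX^2\le C(F'^2+P)$ as before. On $\mathcal G$, Eqs. (S6) and (S9) bound the mean of $\mathcal E$ under $\hat\rho^{\otimes N}$ by $C|X|+L^C$. The preceding estimates then apply to

$$J=\tfrac{\beta P}2\|\hat\Gamma-f^*\|^2+N{\rm KL}(\hat\rho\|\pi),$$

and Eq. (S3) for $m=\nu$ gives $\frac{\beta P}2\|\hat\Gamma-\Gamma\|^2\le J-F$. ∎

### E. A general upper bound on $F$

Let $f_a=\int\sigma(w\cdot x)\,a(dw)$ with $\|a\|\le\sqrt{N/\lambda_1}$. Put $c_w=(\lambda_0|w|^2+C_0L)^{1/2}$. For $C_0$ large enough, the law $\mathcal N(\pm c_w,1)\otimes\mathcal N(w,P^{-2}\mathbb 1)$ has relative entropy at most $c_w^2$ with respect to $\pi$.

Mix these laws with weights $\sqrt{\lambda_1/N}\,|a|(dw)/c_w$, using the sign of $a$, and give the remaining mass to $\pi$. The mean output is $f_a$ up to $C\|a\|/P$. Convexity of the relative entropy and Eq. (S3) give

$$F\le\frac{\beta P}2\Big(\|f^*-f_a\|+\frac{C\|a\|}P\Big)^2+\sqrt{N\lambda_1}\int\sqrt{\lambda_0|w|^2+C_0L}\;d|a|. \tag{S11}$$

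If $f^*=f_a$ with $\int(1+|w|)\,d|a|<\infty$, then $F=O(\sqrt{PL})$. Equations (S4) and (4) give the rate stated after Theorem 2.

## IV. Learning curve for binary labels: proof of Theorem 3

Define

$$\Lambda^2=\frac{\beta Pp_0}{\sqrt{N\lambda_0\lambda_1}},\qquad F_0=\frac{\beta Pp_0}\Lambda=\Lambda\sqrt{N\lambda_0\lambda_1}.$$

Then $\Lambda\asymp P^{1/4}$ and $F_0\asymp P^{3/4}$. We first prove that $F/F_0\to\kappa$.

### A. Upper bound

Take any finite sum in Eq. (5) with finite objective. Use Eq. (S11) with amplitudes $a_j$ at the weights $w_j=(s_j\Lambda,0,b_j)$. The density of $z$ is bounded and is continuous at zero. After substituting $u=\Lambda z$, the right side of Eq. (S11) is $F_0$ times the objective, up to $o(F_0)$. Hence $\limsup F/F_0\le\kappa$.

### B. Lower bound

Let $B_{s,b}(u)=e^{-(su+b)^2}$, and let $\mathcal T$ be the space of $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=0$. Define

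$$\kappa'=\sup\Big\{2\chi(0)-\tfrac12\int\chi'^2:\ \chi\in\mathcal T,\ \sup_{s\ge0,\,b}\Big|\int\chi B_{s,b}\Big|\le\frac{\sqrt\pi}2\Big\}.$$

Take $\chi$ satisfying the constraint with an extra factor $1-\varepsilon$, and set $\tau=-\chi'$. Integration by parts gives $\int\tau\,{\rm sign}=2\chi(0)$ and, for all real $s,b$,

$$\Big|\int\tau(u)\,{\rm erf}(su+b)\,du\Big|\le\min\{(1-\varepsilon)|s|,\ Cs^2\}. \tag{S12}$$

The second bound uses $\int\chi=0$ and $|B_{s,b}'|\le|s|$.

Let $\omega(z,x')$ be the input density. Let $\mathcal K$ be a compact subset of the interior of the section $z=0$, and put $p'=\int_{\mathcal K}\omega(0,x')\,dx'$. We evaluate $S$ at the trial residual

$$\tilde r(x)=\tau(\Lambda z)\,\mathbf 1_{\mathcal K}(x')\,\frac{\omega(0,x')}{\omega(z,x')}.$$

For large $P$ its support lies inside the body, and

$$\beta P\big[(\tilde r,y)-\tfrac12\|\tilde r\|^2\big]=F_0\frac{p'}{p_0}\Big[2\chi(0)-\tfrac12\int\chi'^2+o(1)\Big].$$

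Apply Eq. (S12) at each fixed $x'$, with $s=w_z/\Lambda$. The function $\tilde g$ associated with $\tilde r$ satisfies

$$|\tilde g(w)|\le\min\big\{(1-\varepsilon)\sqrt{\lambda_0}\,|w_z|,\ Cw_z^2/\Lambda\big\}.$$

Using $e^t-1\le te^t$,

$$N\log\mathbb E_\pi e^{\tilde g^2/2}\le\frac{CN}{\Lambda^2}\,\mathbb E_\pi\big[w_z^4\,e^{(1-\varepsilon)^2\lambda_0w_z^2/2}\big]=O(\sqrt P)=o(F_0).$$

Since $F\ge S(\tilde r)$, letting $p'\to p_0$ and $\varepsilon\to0$ gives $\liminf F/F_0\ge\kappa'$. In particular $\kappa'\le\kappa<\infty$.

### C. The two constants agree

Embed $\mathcal T$ in $L^2(\mathbb R)\times C_0([0,\infty)\times\mathbb R)$ by $\chi\mapsto(-\chi',\int\chi B_{s,b})$. On this product space define $\Phi(\tau,\varphi)=\frac12\int\tau^2$ if $\|\varphi\|_\infty\le\sqrt\pi/2$, and $\Phi=+\infty$ otherwise.

The function $\Phi$ is convex and continuous at zero, and the linear functional $2\chi(0)$ is dominated by $\Phi+\kappa'$ on $\mathcal T$. By Hahn–Banach it has a continuous extension that is dominated in the same way. Thus there are $h\in L^2(\mathbb R)$ and a finite signed measure $a$ with

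$$2\chi(0)=-\int h\chi'+\int\Big(\int\chi B_{s,b}\Big)da\quad(\chi\in\mathcal T),\qquad\tfrac12\|h\|_2^2+\tfrac{\sqrt\pi}2\|a\|\le\kappa'.$$

In the sense of distributions,

$$({\rm sign}-h)'={\rm const}+\int B_{s,b}\,da.$$

The part of $a$ at $s=0$ can be absorbed in the constant, so we may assume that $a$ is carried by $s>0$.

Let $G_t$ be convolution with the centered Gaussian of variance $t^2/2$. It fixes affine functions, sends ${\rm sign}\,u$ to ${\rm erf}(u/t)$, and sends ${\rm erf}(su+b)$ to ${\rm erf}\big((su+b)/\sqrt{1+s^2t^2}\big)$. Define $f_t=G_t\,{\rm sign}+(1-G_t)({\rm sign}-h)$. Then

$$f_t(u)={\rm erf}\frac ut+\int\frac{\sqrt\pi}{2s}\Big[{\rm erf}(su+b)-{\rm erf}\frac{su+b}{\sqrt{1+s^2t^2}}\Big]da,$$

and $\|{\rm sign}-f_t\|_2=\|(1-G_t)h\|_2\le\|h\|_2$.

The integrand is the convolution of $B_{s,b}$ with the odd kernel $\frac12[{\rm sign}\,u-{\rm erf}(u/t)]$. It is continuous in $(s,b)$ as an element of $L^2$, with norm at most $C_t\min(s^{1/2},s^{-1/2})$. The integral is therefore an $L^2$ limit of finite sums, and these give

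$$\kappa\le\tfrac12\|h\|_2^2+\frac1t+\frac{\sqrt\pi}2\int\Big(1+\frac1{\sqrt{1+s^2t^2}}\Big)d|a|.$$

Letting $t\to\infty$, dominated convergence gives $\kappa\le\kappa'$. Hence $F/F_0\to\kappa$.

### D. Numerical bounds on $\kappa$

A single unit ${\rm erf}(su)$ has objective $(2-\sqrt2)/(\sqrt\pi s)+s$. Thus

$$\kappa\le\kappa_+=2\big[(2-\sqrt2)/\sqrt\pi\big]^{1/2}=1.1497\ldots$$

Conversely, any finite sum has Lipschitz constant at most $s=\frac2{\sqrt\pi}\sum_j|a_j|s_j$. Its odd part has no larger error and is bounded by $s|u|$. The objective is therefore at least $1/(3s)+\sqrt\pi s/2$, so

$$\kappa\ge\kappa_-=2(\sqrt\pi/6)^{1/2}=1.0870\ldots$$

### E. From the free energy to the loss

Use the optimal law $\rho$ at inverse temperature $\beta$ as a trial law in Eq. (S3) at inverse temperature $t\beta$:

$$F(t\beta)\le F(\beta)+(t-1)\tfrac{\beta P}2\|r\|^2.$$

Since $F_0\propto\sqrt\beta$, every limit point $\theta$ of the bounded sequence $\beta P\|r\|^2/F_0$ satisfies

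$$\kappa\sqrt t\le\kappa+(t-1)\theta/2\qquad\text{for all }t>0.$$

Letting $t\to1$ from both sides gives $\theta=\kappa$. Hence $\|r\|^2\sim\kappa p_0/\Lambda$, which is the right side of Eq. (6). As $F\asymp P^{3/4}$, the error in Eq. (4) is $o(P^{-1/4})$. This proves (a).

Without the constant coordinate, Section B is unchanged, and Section A still applies to a single unit with $b=0$. The inequality above becomes $\kappa_-\sqrt t\le\kappa_++(t-1)\theta/2$. Optimizing over $t$ gives

$$|\theta-\kappa_+|\le\sqrt{\kappa_+^2-\kappa_-^2}<0.375,$$

which proves (b).

### F. The scalar prediction

The stationarity condition of Eq. (1) implies

$$\bar Q\le1+\tfrac1N\,y^\top\bar Q\mathsf K(T+\bar Q\mathsf K)^{-2}y\le1+\frac{\beta P}{4N}.$$

It is therefore enough to treat any choice with $\bar Q/T\le P^A$, for a fixed $A$. The predictor then has the form

$$\Gamma_{\rm KR}(x)=\mathbb E_\pi[c(w)\,{\rm erf}(w\cdot x)],\qquad|c(w)|\le P^{A+1}/\lambda_1.$$

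We have $|{\rm erf}(u+it)|\le1+2|t|e^{t^2}$. So for each $x'$, the function $z\mapsto\Gamma_{\rm KR}$ is analytic and bounded by $CP^{A+1}$ in the strip $|{\rm Im}\,z|\le\sqrt{\lambda_0}/2$.

Choose a box $[-z_0,z_0]\times\mathcal K$ inside the support. By Bernstein's theorem, on each segment of this box $\Gamma_{\rm KR}$ is within $1/P$ of a polynomial in $z$ of degree $k\le C\log P$.

For odd $j$, the coefficient of the Legendre polynomial $P_j$ in the sign function is $P_{j-1}(0)-P_{j+1}(0)$, whose magnitude is of order $j^{-1/2}$. Since $\int_{-1}^1P_j^2=2/(2j+1)$, every polynomial of degree $k$ has squared error at least $c/k$.

Integrating over $x'\in\mathcal K$ gives $\|y-\Gamma_{\rm KR}\|^2\ge c/\log P$. The loss predicted in Ref. [1] is this quantity plus a nonnegative variance, which proves (c). ∎
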